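\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist{itemsep=0ex,topsep=0.5ex}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}{Open Problem}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

{\Large\bfseries\scshape Orthogonal Tree Decompositions of Small Magnitude}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\emph{Abstract.}
This paper studies the magnitude, or total bag size, of orthogonal decompositions. Dujmovi\'c, Joret, Morin, Norin and Wood stated that a graph excluding a fixed minor has a tree decomposition whose bags have bounded intersections with those of a linear-magnitude path decomposition. We show that both magnitudes can be brought arbitrarily close to the number of vertices, and we determine the cost. For all $\eps,\delta\in(0,1]$, every $n$-vertex $K_t$-minor-free graph has a tree decomposition of magnitude at most $(1+\delta)n$ and a path decomposition of magnitude at most $(1+\eps)n$ whose bags meet in at most
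\[
O\Big(\frac{t^2}{\eps}+\frac{t^2}{\delta(\delta+\eps)}\Big)+t^{O(1)}
\]
vertices. We then show that the first term is best possible, up to an absolute constant, for all $t\geq5$, $\eps$ and $\delta$. One of our tools applies to arbitrary graphs. It implies that every graph of layered treewidth $k$ has a tree decomposition of layered width $O(k)$ and linear magnitude.

\section{Introduction}
\label{Intro}

A tree decomposition covers a graph by overlapping sets of vertices, called bags, arranged along a tree. Many sparse graphs have no tree decomposition with small bags. Such a graph may still have two decompositions that run across each other, so that a bag of one and a bag of the other have few common vertices. This idea is due to Stavropoulos~\cite{Stav} and to Dujmovi\'c, Joret, Morin, Norin and Wood~\cite{DJMNW}. We ask how small the intersections can be when, in each of the two decompositions, almost every vertex lies in just one bag.

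A large planar grid shows what to expect. Cut it into horizontal strips of height about $1/\eps$, where consecutive strips share one row. The strips form a path decomposition in which only an $\eps$-fraction of the vertices is repeated. Vertical strips of width about $1/\delta$ form a second one, and two strips meet in about $1/(\eps\delta)$ vertices. We will see that every proper minor-closed class does at least as well, provided that the second decomposition may be a tree. When $\eps$ is much smaller than $\delta$, a tree does better than the vertical strips.

We now give the definitions. A \emph{tree decomposition} $T$ of a graph $G$ assigns a \emph{bag} $T_x\subseteq V(G)$ to each node $x$ of a tree, also denoted $T$. The ends of each edge must lie in a common bag, and the nodes whose bags contain a vertex $v$ must form a non-empty subtree $T(v)$. If the tree is a path, we have a \emph{path decomposition}, written $P_1,\dots,P_m$. Two decompositions are \emph{$k$-orthogonal} if each bag of one shares at most $k$ vertices with each bag of the other. The \emph{magnitude} of $T$ is $\sum_x|T_x|$, and its \emph{excess} is its magnitude minus $|V(G)|$. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. All constants hidden by $O(\cdot)$ are absolute.

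The main theorem of \cite{DJMNW} states that every $n$-vertex $K_t$-minor-free graph has $k$-orthogonal tree and path decompositions, where the latter has magnitude at most $kn$ and $k$ depends only on $t$. It gives no bound on the magnitude of the tree decomposition, and no explicit $k$. Liu, Norin and Wood~\cite{LNW} extended the orthogonality, with no bound on either magnitude, to graphs excluding an odd minor. Our main result controls both magnitudes. Let
\[
\kappa(t,\eps,\delta):=\frac{t^2}{\eps}+\frac{t^2}{\delta(\delta+\eps)}.
\]

\begin{thm}
\label{Upper}
There are a constant $c$ and a polynomial $b$ such that, for all $t\geq5$ and $\eps,\delta\in(0,1]$, every $n$-vertex $K_t$-minor-free graph has a tree decomposition of magnitude at most $(1+\delta)n$ and a path decomposition of magnitude at most $(1+\eps)n$ that are $\big(c\,\kappa(t,\eps,\delta)+b(t)\big)$-orthogonal.
\end{thm}

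\begin{thm}
\label{Lower}
There is a constant $c'>0$ such that, for all $t\geq5$ and $\eps,\delta\in(0,1]$, some $K_t$-minor-free graph $G$ has the following property. If a tree decomposition of $G$ of magnitude at most $(1+\delta)|V(G)|$ and a path decomposition of $G$ of magnitude at most $(1+\eps)|V(G)|$ are $k$-orthogonal, then $k\geq c'\kappa(t,\eps,\delta)$.
\end{thm}

The function $\kappa$ has order $t^2/(\eps\delta)$ if $\delta\leq\eps$, and order $t^2/\eps+t^2/\delta^2$ if $\eps\leq\delta$. For fixed $t$, the two theorems give the right order for all $\eps$ and $\delta$. They give the right order in all three parameters whenever $\min\{\eps,\delta\}\leq1/b(t)$. We have not been able to remove the additive term $b(t)$, which comes from the graph minor structure theorem; see Open Problem~\ref{Open}.

Our proof does not use the theorem of \cite{DJMNW}. In the arXiv version of that paper, the theorem is deduced from, and stated together with, a structural assertion about apex vertices. Proposition~\ref{Counter} shows that this assertion is false, so the linear magnitude of the path decomposition also needs a new argument.\footnote{A corrigendum to \cite{DJMNW} has been published \cite{Corr}. We have not seen its text, and it may address this point.}

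The proof of Theorem~\ref{Upper} has three parts:
\begin{itemize}
\item any tree decomposition can be rebuilt to have small magnitude while staying orthogonal to a given path decomposition (Section~\ref{Compression});
\item every $K_t$-minor-free graph has an orthogonal pair in which the path decomposition has small excess (Sections~\ref{AlmostEmbeddable} and~\ref{MinorClosed});
\item separators then shrink the intersections to the optimal order (Section~\ref{Separators}).
\end{itemize}
The paper ends with the proof of Theorem~\ref{Lower} (Section~\ref{LowerBounds}).

\section{Compressing a Tree Decomposition}
\label{Compression}

Wood~\cite{Wood} proved that every graph has a tree decomposition of linear magnitude whose width is within a constant factor of the treewidth. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} showed that the magnitude can be $(1+\delta)n$, with a factor depending on $\delta$. This section proves such a result in all the bags of a path decomposition at once. The difficulty is that a cut that is useful in one of these bags may be useless in the next.

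Throughout the section, $T$ and $P=(P_1,\dots,P_m)$ are $k$-orthogonal tree and path decompositions of an $n$-vertex graph $G$, the excess of $P$ is $e$, and $\delta\in(0,1]$. By duplicating nodes we may assume that $T$ has maximum degree at most 3. We call the indices $1,\dots,m$ \emph{layers}, and say that a set \emph{meets} layer $j$ if it meets $P_j$. A vertex is \emph{shared} if it lies in at least two bags of $P$, and \emph{private} otherwise. Give weight 1 to shared vertices and weight $\delta$ to private vertices, and let $\omega_j(C)$ be the weight of $C\cap P_j$. Then
\begin{equation}
\label{TotalWeight}
\sum_j\omega_j(V(G))\leq\delta n+2e.
\end{equation}
A set of vertices is \emph{$(a,a')$-covered} if it is contained in the union of at most $a$ bags of $T$ and at most $a'$ further vertices. Such a set has at most $ak+a'$ vertices in each layer.

Let $C\subseteq V(G)$. Layer $j$ is \emph{heavy} for $C$ if $\omega_j(C)>4k$, and \emph{light} otherwise. For an edge $xy$ of $T$, let $C(x,y)$ be the set of $v\in C$ such that $T(v)$ lies in the component of $T-x$ containing $y$. These sets are the \emph{branches} of $C$ at $x$. There are at most three of them, they partition $C\setminus T_x$, and no edge joins two of them. An interval $J$ of layers is \emph{blocked} by $x$ if each branch $B$ of $C$ at $x$ has a layer $j\in J$ with $\omega_j(B)<k$. Since $\omega_j(T_x)\leq k$, a single heavy layer is never blocked.

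\begin{lem}
\label{Dichotomy}
If no node blocks $J$, then there is a node $y$ such that $\omega_j(B)\leq\omega_j(C)-k$ for every branch $B$ of $C$ at $y$ and every $j\in J$.
\end{lem}

\begin{proof}
Each node $x$ has a neighbour $x'$ with $\omega_j(C(x,x'))\geq k$ for all $j\in J$. As $T$ is a finite tree, some adjacent nodes $y$ and $z$ satisfy $y'=z$ and $z'=y$. The branch $C(y,z)$ is disjoint from $C(z,y)$, and every other branch at $y$ is disjoint from $C(y,z)$.
\end{proof}

The next lemma is one round of the construction. It reduces the weight in every heavy layer simultaneously.

\begin{lem}
\label{Round}
Suppose that $N(C)$ is $(2,k)$-covered. Then $C$ can be partitioned into a set $X$, \emph{cells} and \emph{groups}, and each group $D$ can be partitioned into a set $X_D$ and \emph{subregions}, so that:
\begin{enumerate}[label=(\alph*)]
\item the cells and groups are pairwise non-adjacent, and so are the subregions;
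\item the cells are the non-empty sets of the form $\{v\in C\cap P_j: v\text{ is private}\}$ with $j$ light;
\item groups meet only heavy layers, each layer meets at most two groups, and each group has at most $246$ subregions;
\item $N(C)\cup X$ and each set $N(D)\cup X_D$ have at most $115k$ vertices in each layer;
\item for each subregion $C'$, the set $N(C')$ is $(2,k)$-covered, and $\omega_j(C')\leq\omega_j(C)-k$ for each layer $j$ that $C'$ meets.
\end{enumerate}
\end{lem}

\begin{proof}
Partition the layers from left to right into intervals $J_1,\dots,J_\ell$ as follows, where $c_i$ is the first layer of $J_i$. If $c_i$ is light, let $J_i:=\{c_i\}$. Otherwise let $J_i$ be the longest unblocked interval of heavy layers starting at $c_i$, and let $y_i$ be the node given by Lemma~\ref{Dichotomy} for $J_i$.

For $1\leq i<\ell$ define $X_i\subseteq C$ as follows. If $c_i$ or $c_{i+1}$ is light, let $X_i$ be the set of shared vertices of $C$ in whichever of these two layers are light. Otherwise $[c_i,c_{i+1}]$ is an interval of heavy layers that is blocked by some node $x$. For each branch $B$ at $x$, choose $j(B)\in[c_i,c_{i+1}]$ with $\omega_{j(B)}(B)<k$. Let $X_i$ consist of the vertices of $C\cap T_x$ that meet $[c_i,c_{i+1}]$, together with the shared vertices of $B\cap P_{j(B)}$ for each branch $B$. In either case $X_i$ is $(1,8k)$-covered, it has at most $8k$ vertices in each layer, and each of its vertices meets $[c_i,c_{i+1}]$. Sets with indices out of range are empty. We claim:
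\begin{equation}
\label{Chop}
\text{every path in $G[C]$ from $P_{c_i}$ to $P_{c_{i+1}}$ meets $X_i$.}
\end{equation}
Consider a minimal such path, possibly with one vertex. Each of its vertices meets $[c_i,c_{i+1}]$. It has a vertex in $P_j\cap P_{j+1}$ whenever $c_i\leq j<c_{i+1}$, so it has a shared vertex in every layer of $[c_i,c_{i+1}]$. This proves \eqref{Chop} if $c_i$ or $c_{i+1}$ is light. Otherwise, either the path meets $T_x$, or it lies in one branch $B$ and has a shared vertex in $P_{j(B)}$. Thus \eqref{Chop} holds.

Let $X:=\bigcup_iX_i$. We next show that
\begin{equation}
\label{Local}
X\cap P_j\subseteq X_{i-1}\cup X_i\cup X_{i+1}\quad\text{for all }j\in J_i.
\end{equation}
Say $v\in X_{i'}\cap P_j$. If $i'\geq i+2$, then $v$ lies in layers $c_{i+1}$ and $c_{i+2}$, so $v\in X_{i+1}$ by \eqref{Chop}. If $i'\leq i-2$, then $v$ lies in layers $c_{i-1}$ and $c_i$, so $v\in X_{i-1}$. This proves \eqref{Local}. Hence $N(C)\cup X$ has at most $27k$ vertices in each layer.

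Define the cells by (b). They are disjoint from $X$, and every vertex of $C$ in a light layer belongs to $X$ or to a cell. Delete $X$ and the cells from $G[C]$. Let $D_i$ be the union of the remaining components whose first layer is in $J_i$. The groups are the non-empty sets $D_i$. They meet only heavy layers, so they are not adjacent to cells. By \eqref{Chop}, $D_i$ meets only layers in $J_i\cup J_{i+1}$, so each layer meets at most two groups. By \eqref{Local},
\[
N(D_i)\subseteq N(C)\cup X_{i-1}\cup X_i\cup X_{i+1}\cup X_{i+2}.
\]
So $N(D_i)$ is covered by at most six bags of $T$ and a set $Y$ of at most $33k$ vertices.

Fix a group $D=D_i$, and root $T$. There is a set of at most 33 nodes whose removal leaves no component containing $T(v)$ for more than $k$ vertices $v\in Y$. To find it, repeatedly take a lowest node whose remaining subtree contains $T(v)$ for more than $k$ vertices $v\in Y$, and discard that subtree. Add the nodes of the six bags, the node $y_i$, and the node $y_{i+1}$ if it is defined. Then close the set under lowest common ancestors. The resulting set $H$ has at most 82 nodes. The forest $T-H$ has at most 246 components, and each is adjacent to at most two nodes of $H$.

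Let $X_D$ be the set of $v\in D$ such that $T(v)$ meets $H$. The subregions are the non-empty sets $C_R:=\{v\in D:T(v)\subseteq R\}$, where $R$ is a component of $T-H$. Now (a) and (c) hold, and so does (d), since $N(D)\cup X_D$ is $(82,33k)$-covered.

For (e), let $u\in N(C_R)$, so $T(u)$ meets $R$. If $T(u)\not\subseteq R$, then $T(u)$ contains one of the at most two nodes of $H$ adjacent to $R$. If $T(u)\subseteq R$, then $u\in N(D)$ and $u$ is in none of the six bags, so $u\in Y$. There are at most $k$ vertices of this second kind. Thus $N(C_R)$ is $(2,k)$-covered. Finally, each layer that $C_R$ meets is heavy and lies in some $J_{i'}$ with $y_{i'}\in H$. The set $C_R$ is contained in one branch of $C$ at $y_{i'}$, so Lemma~\ref{Dichotomy} completes the proof.
\end{proof}

\begin{lem}
\label{Compress}
There is a partition of $V(G)$ into a set $U$ and cells, and a tree decomposition $S$ of $G[U]$, such that:
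\begin{enumerate}[label=(\roman*)]
\item $S$ has magnitude $O(\delta n+e)$, and each bag of $S$ has $O(k)$ vertices in each layer;
\item each cell consists of at most $4k/\delta$ private vertices of a single layer;
\item for each cell $Q$, the set $N(Q)$ lies in a bag of $S$ and has size $O(k)$, and $\sum_Q|N(Q)|=O(\delta n+e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{Round} to $V(G)$, and then recursively to every subregion. This terminates by (e). Call the sets to which the lemma is applied \emph{regions}. Form a rooted tree in which the children of a region are its cells and groups, and the children of a group are its subregions. Give a region $C$ the bag $N(C)\cup X$, a group $D$ the bag $N(D)\cup X_D$, and a cell $Q$ the bag $N(Q)\cup Q$. By (a), if $A'$ is a child of $A$, then $N(A')$ lies in the bag of $A$. It follows that we have a tree decomposition of $G$. Delete the cells, which are leaves, to obtain $S$, and let $U$ be the set of vertices in no cell. Apart from the two bounds of the form $O(\delta n+e)$, the claims follow from (b) and (d).

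Fix a layer $j$. Say $j$ is heavy for a region $C$. We claim that $j$ is heavy for at most $\omega_j(C)/k-1$ regions contained in $C$, including $C$ itself. Let $d$ be the number of subregions of $C$ for which $j$ is heavy, and use induction. If $d=0$, the count is 1 and $\omega_j(C)>4k$. If $d=1$, then by (e) the count is at most $1+(\omega_j(C)-k)/k-1$. If $d\geq2$, then the subregions are disjoint, so the count is at most $1+\omega_j(C)/k-d$. This proves the claim. By (c), only $O(\omega_j(V(G))/k)$ groups and non-root regions meet layer $j$.

Each vertex in the bag of a group or region $A$ lies in a layer that $A$ meets. By (d) and \eqref{TotalWeight}, the non-root bags of $S$ therefore have total size $O(\delta n+e)$. A region has at most one cell in each layer, so the same count bounds $\sum|N(Q)|$ over the cells of non-root regions.

It remains to consider the root. Its bag has at most $e$ shared vertices. Its private vertices lie in layers that are heavy for $V(G)$, and such a layer $j$ contributes $O(k)=O(\omega_j(V(G)))$ of them. For a cell $Q\subseteq P_j$ of the root, $N(Q)$ consists of shared vertices of $P_j$, so these neighbourhoods have total size at most $2e$.
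\end{proof}

Restoring the leaf bags $N(Q)\cup Q$ gives the following result, which holds for every graph.

\begin{cor}
\label{General}
$G$ has a tree decomposition of magnitude $n+O(\delta n+e)$ that is $O(k/\delta)$-orthogonal to $P$.
\end{cor}

When $P$ has one bag, this is the result of \cite{BGNR} mentioned above, up to constants. For another application, recall that a \emph{layering} is an ordered partition of $V(G)$ in which each edge lies within one part or joins consecutive parts. A tree decomposition has \emph{layered width} at most $k$ if, for some layering, each bag has at most $k$ vertices in each part. The \emph{layered treewidth} is the least such $k$ over all tree decompositions \cite{DMW}. Unions of two consecutive parts form a path decomposition of excess at most $n$. So Corollary~\ref{General} with $\delta=1$ implies:

\begin{cor}
Every $n$-vertex graph of layered treewidth $k$ has a tree decomposition of layered width $O(k)$ and magnitude $O(n)$.
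\end{cor}

This applies beyond minor-closed classes, for example to graphs drawn on a fixed surface with a bounded number of crossings per edge \cite{DEW}.

\section{Almost-Embeddable Graphs}
\label{AlmostEmbeddable}

A graph $G$ is \emph{$(g,p,w,a)$-almost-embeddable} if it has a set $A$ of at most $a$ \emph{apex} vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_{p'}$ with $p'\leq p$, where:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $g$;
\item the \emph{vortices} $G_1,\dots,G_{p'}$ are pairwise disjoint, and correspond to disjoint discs in the surface whose interiors avoid $G_0$;
\item the vertices of $G_0\cap G_i$, called \emph{boundary vertices}, occur in an order $x_1,x_2,\dots$ around the $i$-th disc, and $G_i$ has a path decomposition $B_1,B_2,\dots$ with $x_j\in B_j$ and $|B_j|\leq w+1$ for each $j$.
\end{itemize}

It is convenient to view a path decomposition as passing in time. A \emph{schedule} of $G$ assigns to each vertex $v$ an interval $I(v)=[s(v),f(v)]$ with integer ends, so that adjacent vertices have intersecting intervals. Its \emph{length} is $\sum_v(f(v)-s(v))$. Given a schedule, a tree decomposition $T$ is \emph{$q$-thin outside} a set $Z$ if, for every node $x$ and all integers $z$ and $r\geq0$, at most $q(r+2)$ vertices $v\in T_x\setminus Z$ have $I(v)\cap[z,z+r]\neq\emptyset$.

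The first lemma is the tree--cotree construction used by Eppstein~\cite{Eppstein} and by Dujmovi\'c, Morin and Wood~\cite{DMW}. We include the proof because we need it for an arbitrary spanning tree. A \emph{root path} in a rooted tree is a path with one end at the root.

\begin{lem}
\label{RootPaths}
Let $F$ be a rooted spanning tree of a graph of Euler genus at most $g$. Then the graph has a tree decomposition in which each bag is the vertex set of a union of at most $2g+3$ root paths of $F$.
\end{lem}

\begin{proof}
We may assume that there are at least three vertices. Take a cellular embedding of Euler genus at most $g$ and triangulate it, allowing loops and parallel edges. The duals of the edges outside $F$ form a connected graph on the faces; let $T$ be a spanning tree of it. By Euler's formula, at most $g$ edges are neither in $F$ nor dual to an edge of $T$. Let the bag of a face consist of the root paths to its corners and to the ends of these leftover edges. Each edge lies in a bag.

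Consider a non-root vertex $v$, and let $F_v$ be the subtree of its descendants. If $F_v$ contains an end of a leftover edge, then $v$ is in every bag. Otherwise $v$ is in the bags of exactly the faces incident with $F_v$. A closed curve that closely surrounds $F_v$ visits all these faces and no others. It crosses the edge from $v$ to its parent once, and every other edge that it crosses is dual to an edge of $T$. So these faces induce a connected subgraph of $T$.
\end{proof}

We now construct a schedule in which adjacent vertices overlap for a prescribed time. This will leave room for other graphs to be glued on. As in \cite{Grohe,DMW}, the search starts from the vortices.

\begin{lem}
\label{Schedule}
Let $G$ be $(g,p,w,0)$-almost-embeddable, let $Y$ be the set of vertices in its vortices, and let $q:=2g+4p+3$. For every function $\mu\colon V(G)\to\{0,1,2,\dots\}$, there are a schedule and a tree decomposition $T$ of $G$ such that:
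\begin{enumerate}[label=(\alph*)]
\item $s(v)\geq0$, with equality for $v\in Y$, and $f(v)=s(v)+2\mu(v)+1$;
\item $s(u)+\min\{\mu(u),\mu(v)\}\leq f(v)$ whenever $u$ and $v$ are equal or adjacent;
\item $T$ is $q$-thin outside $Y$, and each bag has at most $q(w+1)$ vertices in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{sources} are the vertices of $Y$, together with one vertex from each component of $G$ that avoids $Y$. Let the cost of traversing an edge from $v$ to $u$ be
\[
2\mu(v)+1-\min\{\mu(u),\mu(v)\}\geq\mu(v)+1.
\]
Let $s(v)$ be the least cost of a path from a source to $v$, and define $f$ by (a). Then (b) is the triangle inequality, and it implies that we have a schedule.

Let $F$ be a forest of least-cost paths, rooted at the sources. Along a path of $F$ directed away from a source, the integers $s(v)$ strictly increase. For three consecutive vertices $v_0,v_1,v_2$ of such a path,
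\[
s(v_2)\geq s(v_1)+\mu(v_1)+1\geq\big(f(v_0)-\mu(v_1)\big)+\mu(v_1)+1>f(v_0).
\]
So at most two intervals on the path contain a given integer $z$, and at most $r$ others start in $(z,z+r]$. Hence at most $r+2$ of them meet $[z,z+r]$.

Each edge of $F$ has an end outside $Y$, so it belongs to $G_0$. For each vortex, add to $G_0$ the edges $x_jx_{j+1}$ and a vertex in the disc adjacent to all the $x_j$. Identify these new vertices into one vertex $o$, or create $o$ if there are no vortices. Then join $o$ to each source outside $Y$; these last edges are bridges. The resulting graph has Euler genus at most $g+2p$. The edges of $F$ and the edges at $o$ form a spanning tree of it, rooted at $o$.

Apply Lemma~\ref{RootPaths} and delete $o$ from every bag. Each bag now consists of at most $q$ directed paths of $F$, and contains at most $q$ boundary vertices. To each bag containing a boundary vertex $x_j$, add the vortex bag $B_j$. A vortex vertex lies in $B_j$ for consecutive values of $j$, and $x_j$ is adjacent to $x_{j+1}$. So the result is a tree decomposition of $G$, and it satisfies (c).
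\end{proof}

An apex vertex will have to be present for the whole duration of a schedule. To make this cheap, we stop the clock whenever few vertices are present.

\begin{lem}
\label{Freeze}
Suppose that $G$ has a schedule of length $\Lambda$ with intervals in $[0,\infty)$, and a tree decomposition $T$ that is $q$-thin outside $Y$ and has at most $y$ vertices of $Y$ in each bag. Let $W\geq1$. Then there are an integer $D\leq\Lambda/W$, a map $\varphi\colon\{0,1,2,\dots\}\to\{0,\dots,D\}$ with $\varphi(i)-\varphi(i-1)\in\{0,1\}$, a set $Z\supseteq Y$ and a tree decomposition $T'$ of $G$ such that:
\begin{enumerate}[label=(\alph*)]
\item for each $v\notin Z$, the map $\varphi$ is a translation on the integers in $I(v)$;
\item for the schedule $I'(v):=[\varphi(s(v)),\varphi(f(v))]$, the decomposition $T'$ is $q$-thin outside $Z$, and each bag has at most $y+2W$ vertices in $Z$.
\end{enumerate}
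\end{lem}

\begin{proof}
Let $M_i:=\{v:[i-1,i]\subseteq I(v)\}$. Call $i$ \emph{wide} if $|M_i|>W$, and \emph{narrow} otherwise. Let $\varphi(i)$ be the number of wide integers in $[1,i]$, and let $D$ be the total number of wide integers. Since $\sum_i|M_i|=\Lambda$, we have $D\leq\Lambda/W$. Let $Z$ be the union of $Y$ and all $M_i$ with $i$ narrow. Then (a) holds.

Partition $\{0,\dots,\max_vf(v)\}$ into maximal intervals $[i,i']$ such that $i+1,\dots,i'$ are wide. For each of them, take a copy of $T$ restricted to the vertices whose intervals meet $[i,i']$, and add $M_i\cup M_{i'+1}$ to all its bags. Join consecutive copies by an edge. The vertices common to this copy and the next are exactly those of $M_{i'+1}$, so we obtain a tree decomposition $T'$.

In the copy for $[i,i']$, every vertex of $Z\setminus Y$ lies in $M_i\cup M_{i'+1}$, which has size at most $2W$. Every vertex outside $Z$ has its interval inside $[i,i']$, where $\varphi$ is a translation. This proves (b).
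\end{proof}

\section{Minor-Closed Classes}
\label{MinorClosed}

This section glues the schedules of Section~\ref{AlmostEmbeddable} together. The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags. The \emph{torso} of a bag is the subgraph that it induces, with each of its adhesion sets made into a clique. We use the structure theorem of Robertson and Seymour~\cite{RS}, with the bounds of Gorsky, Seweryn and Wiederrecht.

\begin{thm}[\cite{GSW}]
\label{GMST}
There is a polynomial $h$ such that, for $t\geq5$, every $K_t$-minor-free graph has a tree decomposition in which each torso is $(t^2,t^2,h(t),h(t))$-almost-embeddable and each adhesion set has size at most $h(t)$.
\end{thm}

In \cite{GSW} the surfaces are ones in which $K_t$ does not embed, so they have Euler genus less than $t^2$. The bound on the adhesion sets follows from the other bounds after enlarging $h$, because adhesion sets are cliques in the torsos \cite{JW}.

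\begin{lem}
\label{Glue}
For $t\geq5$, every $n$-vertex $K_t$-minor-free graph $G$ has a schedule of length at most $2n$ and a tree decomposition $T$ such that, for all integers $z$ and $r\geq0$, each bag of $T$ has $O(t^2r+t^2h(t))$ vertices whose intervals meet $[z,z+r]$.
\end{lem}

\begin{proof}
Put $g:=t^2$, $h:=h(t)$, $q:=6t^2+3$ and $W:=8(g+5)h$. Root the tree decomposition of Theorem~\ref{GMST}. For a node $\alpha$, let $B_\alpha$ be its bag, $G_\alpha$ its torso, $A_\alpha$ its apex set and $Y_\alpha$ its set of vortex vertices. Let $K_\alpha$ be the intersection of $B_\alpha$ with the bag of its parent, where $K_\alpha=\emptyset$ at the root. Let $V_\alpha:=B_\alpha\setminus(A_\alpha\cup K_\alpha)$. If $v\in V_\alpha$, then $\alpha$ is the highest node whose bag contains $v$. In particular, the sets $V_\alpha$ are disjoint. For a child $\gamma$ of $\alpha$, let
\[
C_\gamma:=(K_\gamma\cap V_\alpha)\setminus Y_\alpha.
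\]
This is a clique in the embedded part of $G_\alpha$, so $|C_\gamma|\leq g+5$ by Euler's formula.

\emph{Local schedules.} Working up from the leaves, we define a duration $D_\alpha$ and a schedule $I_\alpha$ of $G_\alpha$ with intervals in $[0,D_\alpha]$. Suppose this has been done below $\alpha$. For each child $\gamma$ of $\alpha$, let
\[
L_\gamma:=\sum_{v\in C_\gamma}\ \sum_{\beta}D_\beta,
\]
where $\beta$ ranges over the nodes in the subtree rooted at $\gamma$ with $v\in B_\beta$. For $v\in B_\alpha$, let $\mu_\alpha(v)$ be the largest $L_\gamma$ over the children $\gamma$ with $v\in C_\gamma$, or 0 if there is no such child.

Apply Lemma~\ref{Schedule} to $G_\alpha-A_\alpha$ and $\mu_\alpha$, obtaining intervals $[s(v),f(v)]$. Restrict the schedule and the tree decomposition to $V_\alpha$. The restricted schedule has length
\[
\Lambda_\alpha:=\sum_{v\in V_\alpha}(2\mu_\alpha(v)+1).
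\]
Apply Lemma~\ref{Freeze} to it. This gives $D_\alpha\leq\Lambda_\alpha/W$, a map $\varphi$, a set $Z_\alpha$, a schedule $I_\alpha$ on $V_\alpha$, and a tree decomposition of $G_\alpha[V_\alpha]$. Give each vertex of $A_\alpha\cup K_\alpha$ the interval $[0,D_\alpha]$, and add it to every bag. We obtain a schedule $I_\alpha$ and a tree decomposition $T^\alpha$ of $G_\alpha$. The decomposition $T^\alpha$ is $q$-thin outside $Z_\alpha\cup A_\alpha\cup K_\alpha$, and each bag has at most $q(h+1)+2W+2h=O(t^2h)$ vertices in this set.

For a child $\gamma$, let $s^*$ be the maximum of $s(v)$ over $v\in K_\gamma\cap V_\alpha$, or 0 if this set is empty. Put $\tau_\gamma:=\varphi(s^*)$. Since $K_\gamma$ is a clique of $G_\alpha$,
\begin{equation}
\label{Start}
\tau_\gamma\in I_\alpha(v)\quad\text{for all }v\in K_\gamma.
\end{equation}
Now let $v\in C_\gamma$. As $s$ vanishes on $Y_\alpha$, we have $s^*=s(u)$ for some $u\in C_\gamma$. Both $\mu_\alpha(u)$ and $\mu_\alpha(v)$ are at least $L_\gamma$, so $s^*+L_\gamma\leq f(v)$ by Lemma~\ref{Schedule}(b). By Lemma~\ref{Freeze}(a),
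\begin{equation}
\label{Room}
[\tau_\gamma,\tau_\gamma+L_\gamma]\subseteq I_\alpha(v)\quad\text{for all }v\in C_\gamma\setminus Z_\alpha.
\end{equation}

\emph{Gluing.} For each child $\gamma$ of each node $\alpha$, join a node of $T^\gamma$ to a node of $T^\alpha$ whose bag contains the clique $K_\gamma$. This gives a tree decomposition $T$ of $G$. Put $\sigma_\alpha:=0$ at the root, and $\sigma_\gamma:=\sigma_\alpha+\tau_\gamma$ for each child $\gamma$ of $\alpha$. Define
\[
I(v):=\bigcup_{\alpha:\,v\in B_\alpha}\big(\sigma_\alpha+I_\alpha(v)\big).
\]
If $v\in K_\gamma$, then by \eqref{Start} the terms for $\gamma$ and for its parent both contain $\sigma_\gamma$. So $I(v)$ is an interval, and $I$ is a schedule of $G$.

We claim that $I(v)=\sigma_\alpha+I_\alpha(v)$ for every $v\in V_\alpha\setminus Z_\alpha$. Any other node $\beta$ with $v\in B_\beta$ lies in the subtree of a child $\gamma$ of $\alpha$ with $v\in C_\gamma$. All bags on the path from $\gamma$ to $\beta$ contain $v$. Each shift $\tau$ is at most the duration of the parent, so $\sigma_\beta+D_\beta-\sigma_\gamma$ is at most the sum of the durations on this path. That sum is at most $L_\gamma$. Hence $[\sigma_\beta,\sigma_\beta+D_\beta]\subseteq[\sigma_\gamma,\sigma_\gamma+L_\gamma]$, and the claim follows from \eqref{Room}. Therefore each bag of $T^\alpha$ has at most $q(r+2)+O(t^2h)$ vertices $v$ such that $I(v)$ meets $[z,z+r]$.

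\emph{Length.} Let $\Lambda:=\sum_\alpha\Lambda_\alpha$ and $E:=\sum_\alpha D_\alpha\leq\Lambda/W$. A pair $(v,\beta)$ contributes to at most one of the sums $L_\gamma$, and only if $v\in K_\beta$. Thus $\sum_\gamma L_\gamma\leq hE$, and
\[
\Lambda\leq n+2\sum_\gamma|C_\gamma|L_\gamma\leq n+2(g+5)hE\leq n+\Lambda/4.
\]
So $\Lambda\leq4n/3$. The length of $I$ is at most the sum of the lengths of the $I_\alpha$, which is at most $\Lambda+2hE\leq2n$.
\end{proof}

The shifting technique of Baker~\cite{Baker} turns this schedule into a path decomposition.

\begin{thm}
\label{PathOnly}
For $t\geq5$ and $\eta\in(0,1]$, every $n$-vertex $K_t$-minor-free graph has a tree decomposition and a path decomposition of excess at most $\eta n$ that are $O(t^2/\eta+t^2h(t))$-orthogonal.
\end{thm}

\begin{proof}
Apply Lemma~\ref{Glue}, and let $r:=\lceil2/\eta\rceil$. For $z\in\{0,\dots,r-1\}$, the non-empty sets
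\[
P_i:=\{v: I(v)\text{ meets }[z+ir,\,z+(i+1)r-1]\}
\]
form a path decomposition with the required orthogonality. Its excess is the number of pairs $(v,y)$ with $[y-1,y]\subseteq I(v)$ and $y\equiv z\pmod r$. For some $z$ this is at most $2n/r\leq\eta n$.
\end{proof}

The following example explains why intervals of different lengths were needed. Theorem~17 in the arXiv version of \cite{DJMNW} asserts that one set $A$ of apex vertices can serve all the torsos: some tree decomposition has bounded width on $A$ and bounded layered width on $G-A$. This fails because a vertex can be an apex in one torso and lie on the surface in another.

\begin{prop}
\label{Counter}
For every $k\geq1$ there is a $K_6$-minor-free graph $G$ with no set $A$, layering of $G-A$ and tree decomposition of $G$ such that each bag has at most $k$ vertices in $A$ and at most $k$ vertices in each part of the layering.
\end{prop}

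\begin{proof}
Take a central $4k\times4k$ grid. For each of its vertices $v$, add a new $4k\times4k$ grid $\Gamma_v$ and join $v$ to all of $\Gamma_v$. Each block becomes planar after deleting one vertex, so $G$ has no $K_6$ minor. Each grid has treewidth $4k$, so it has more than $4k$ vertices in some bag. If $v\notin A$, then $\Gamma_v-A$ lies in three parts of the layering, and each bag has at most $4k$ vertices of $\Gamma_v$, which is impossible. So $A$ contains the central grid, which is also impossible.
\end{proof}

\section{Separators}
\label{Separators}

Theorem~\ref{PathOnly} and Corollary~\ref{General} already give two decompositions of small excess. To reach the optimal bound we cut up the cells of Lemma~\ref{Compress}. The tool is the separator theorem conjectured by Alon, Seymour and Thomas~\cite{AST}, and recently proved by Lin~\cite{Lin} and by Conroy, Le and Spalding-Jamieson~\cite{CLS}.

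\begin{thm}[\cite{CLS}]
\label{Sep}
Every $m$-vertex $K_t$-minor-free graph has a set of at most $16t\sqrt m$ vertices whose deletion leaves no component with more than $3m/4$ vertices.
\end{thm}

Fix $\delta\in(0,1]$ and let $\rho:=(1000t/\delta)^2$. The next lemma is Frederickson's division~\cite{Fred}, with the dependence on $t$ made explicit.

\begin{lem}
\label{Division}
Every $m$-vertex $K_t$-minor-free graph has sets of vertices $V_1,\dots,V_p$, each of size at most $\rho$, such that every vertex and every edge lies within one of them, and $\sum_i|V_i|\leq(1+\delta)m$.
\end{lem}

\begin{proof}
If $m\leq\rho$, use one set. Otherwise Theorem~\ref{Sep} gives a separator of size $\sigma\leq16t\sqrt m\leq m/20$. Sort the components into two classes with at most $3m/4$ vertices each, add the separator to both, and recurse. The two sizes satisfy $m_1+m_2=m+\sigma$ and $m/5\leq m_i\leq4m/5$. In particular, $\sqrt{m_1}+\sqrt{m_2}\geq m/\sqrt{4m/5}\geq1.1\sqrt m$.

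We show by induction that a set of size $m\geq\rho/5$ yields sets of total size at most
\[
\Phi(m):=m+320t\big(3m/\sqrt\rho-\sqrt m\big)\leq(1+\delta)m.
\]
If $m\leq\rho$, this holds because $3m/\sqrt\rho\geq\sqrt m$. Otherwise
\[
\Phi(m_1)+\Phi(m_2)\leq\Phi(m)+\sigma\big(1+960t/\sqrt\rho\big)-32t\sqrt m\leq\Phi(m).\qedhere
\]
\end{proof}

\begin{lem}
\label{Spread}
For every integer $\ell\geq1$, every $K_t$-minor-free graph with $m\leq\rho$ vertices has a path decomposition with $\ell$ bags, possibly empty, that has excess at most $\delta\ell m$ and bags of size $O(\rho/\ell+t^2/\delta)$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{Sep} recursively, concatenating the decompositions of the components and adding the separator to every bag. This gives a path decomposition with bags of size at most
\[
16t\sqrt\rho\,\sum_{i\geq0}(3/4)^{i/2}\leq120t\sqrt\rho=O(t^2/\delta).
\]
Order the vertices by their first bag. In any initial segment of this order, the vertices with a neighbour outside the segment all lie in the first bag of the next vertex. So there are at most $120t\sqrt\rho$ of them.

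Cut the order into at most $\ell$ runs of $\lceil\rho/\ell\rceil$ vertices, the last possibly shorter. Let the $i$-th bag consist of the $i$-th run and the earlier vertices that have a neighbour in this or a later run. There are at most $m\ell/\rho$ cuts, so the excess is at most $120t\sqrt\rho\cdot m\ell/\rho\leq\delta\ell m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Upper}]
It suffices to obtain excesses $O(\delta n)$ and $O(\eps n)$, since we may first divide $\delta$ and $\eps$ by an absolute constant. Let $\eta:=\min\{\eps,\delta\}$. Theorem~\ref{PathOnly} gives a path decomposition $P$ of excess $e\leq\eta n$ that is $k$-orthogonal to a tree decomposition, where $k=O(t^2/\eta+t^2h(t))$. Apply Lemma~\ref{Compress} to obtain $U$, $S$ and the cells.

For each cell $Q$, apply Lemma~\ref{Division} to $G[Q\cup N(Q)]$, obtaining sets $V_1,\dots,V_p$. Let $Q^*$ be the set of vertices of $Q$ that lie in at least two of them. Then
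\[
|Q^*|\leq\delta(|Q|+|N(Q)|)=O(k).
\]
Attach a new node with bag $N(Q)\cup Q^*$ to a node of $S$ whose bag contains $N(Q)$. Attach leaves with bags $V_1,\dots,V_p$ to the new node. The result is a tree decomposition $T^*$ of $G$. Its magnitude is at most
\[
O(\delta n)+\sum_Q\Big(|N(Q)|+|Q^*|+(1+\delta)\big(|Q|+|N(Q)|\big)\Big)\leq n+O(\delta n).
\]

Let $U^*:=U\cup\bigcup_QQ^*$, so $|U^*|=O(\delta n)$. The sets $V_i\setminus U^*$, over all cells, partition $V(G)\setminus U^*$; call them \emph{pieces}. The pieces are pairwise non-adjacent, and each consists of at most $\rho$ private vertices of one bag of $P$. Each bag of $T^*$ meets at most one piece, and has $O(k)$ vertices of $U^*$ in each bag of $P$.

If $\eps\leq\delta$, then we are done, because $T^*$ and $P$ are $O(k+\rho)$-orthogonal and
\[
k+\rho=O\big(t^2/\eps+t^2/\delta^2+t^2h(t)\big).
\]

Now assume that $\delta<\eps$, and let $\ell:=\lceil\eps/\delta\rceil$. Apply Lemma~\ref{Spread} to each piece. Replace each bag $P_j$ by $\ell$ consecutive bags, the $i$-th of which consists of $U^*\cap P_j$ and the $i$-th bag of each piece in $P_j$. This is a path decomposition $P^*$ of $G$, with magnitude at most
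\[
\ell\,(|U^*|+e)+(1+\delta\ell)n\leq n+O(\eps n).
\]
A bag of $T^*$ and a bag of $P^*$ have
\[
O\big(k+\rho/\ell+t^2/\delta\big)=O\big(t^2/(\eps\delta)+t^2h(t)\big)
\]
common vertices. In both cases the bound is $O(\kappa(t,\eps,\delta)+t^2h(t))$.
\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

The graphs in this section are expanders thickened into surfaces. Similar graphs give lower bounds on separators in terms of the genus \cite{GHT,DEW}. We use the standard fact \cite{HLW} that, for some $\psi\in(0,1]$ and every even $N\geq4$, there is an $N$-vertex cubic graph in which each set $A$ of at most $N/2$ vertices has at least $\psi|A|$ neighbours outside $A$.

\begin{lem}
\label{Thick}
There is a constant $\lambda>0$ such that, for all integers $t\geq5$ and $s\geq1$, there are an integer $N\geq\lambda t^2$ and a $K_t$-minor-free graph on $n=Ns^2$ vertices in which deleting any set of at most $\lambda Ns$ vertices leaves a component with more than $3n/4$ vertices.
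\end{lem}

\begin{proof}
If $t\leq7$, let $X$ be a single vertex and $N:=1$. Otherwise let $N$ be the largest even integer with $N/2+1<(t-3)(t-4)/6$, and let $X$ be an $N$-vertex cubic expander as above. Choose the absolute constant $\lambda\leq\psi/1000$ so that $N\geq\lambda t^2$ for all $t$.

Replace each vertex of $X$ by an $s\times s$ grid. Replace each edge by a matching that joins, in order, a side of one grid to a side of the other, using each side at most once. For $t\leq7$ the resulting graph is planar. For $t\geq8$, draw the grids in discs and the matchings in bands. This shows that the Euler genus is at most $|E(X)|-|V(X)|+1=N/2+1$. Since $K_t$ has Euler genus at least $(t-3)(t-4)/6$, there is no $K_t$ minor.

Delete at most $\lambda Ns$ vertices. Call a grid \emph{good} if it loses fewer than $s/10$ vertices. At most $\psi N/100$ grids are not good. The good grids induce a subgraph of $X$ with a component on at least $0.9N$ vertices. Otherwise some union of its components would have between $N/20$ and $N/2$ vertices, and would have at least $\psi N/20$ neighbours that are not good.

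In a good grid, the intact rows and columns form a connected subgraph with at least $0.99s^2$ vertices. For two adjacent good grids, some matching edge joins these subgraphs. Hence some component has at least $0.9\cdot0.99n>3n/4$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
We give three examples. In each, $T$ and $P$ are $k$-orthogonal tree and path decompositions of an $n$-vertex graph, with excesses at most $\delta n$ and $\eps n$ respectively.

First, $k=\Omega(t^2)$ is necessary for all $\eps$ and $\delta$. Liu, Norin and Wood~\cite{LNW} proved that, for some constant $d$, a random $d$-regular $n$-vertex graph asymptotically almost surely has no two $k$-orthogonal tree decompositions with $k<n/2$. Take the largest even $n$ with $dn/2<\binom t2$, so that there are too few edges for a $K_t$ minor. This proves the bound for large $t$, and for bounded $t$ it is trivial.

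Second, suppose that $\eps\leq\lambda/2$. Apply Lemma~\ref{Thick} with $s:=\lfloor\lambda/(2\eps)\rfloor$. At most $\eps n\leq\lambda Ns/2$ vertices lie in two or more bags of $P$. Deleting them leaves a component $K$ with more than $3n/4$ vertices, and $K$ lies in one bag of $P$. So $T$ restricted to $K$ has bags of size at most $k$. Deleting a suitable one of these bags leaves no component of $K$ with more than $n/2$ vertices. By Lemma~\ref{Thick},
\[
k>\lambda Ns/2=\Omega(t^2/\eps).
\]

Third, suppose that $\delta\leq\lambda/2$. Apply Lemma~\ref{Thick} with $s:=\lfloor\lambda/(2\delta)\rfloor$. Deleting the at most $\lambda Ns/2$ vertices that lie in two or more bags of $T$ leaves a component $K$ with more than $3n/4$ vertices. It lies in one bag of $T$, so it has at most $k$ vertices in each bag of $P$.

If $k>n/2$, then $k=\Omega(t^2/\delta^2)$. Otherwise let $a_j$ be the number of vertices of $K$ in $P_1\cup\dots\cup P_j$. This sequence rises from 0 to more than $3n/4$ in steps of at most $k$. So $n/4\leq a_j\leq3n/4$ for at least $\lfloor n/(2k)\rfloor\geq n/(4k)$ values of $j$. For each such $j$, deleting $P_j\cap P_{j+1}$ leaves no component of $K$ with more than $3n/4$ vertices. Thus $|P_j\cap P_{j+1}|>\lambda Ns/2$ by Lemma~\ref{Thick}. The excess of $P$ equals $\sum_j|P_j\cap P_{j+1}|$, so
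\[
\eps n\geq\frac{n}{4k}\cdot\frac{\lambda Ns}{2},
\]
and $k=\Omega(t^2/(\eps\delta))$. In either case $k=\Omega\big(t^2/(\delta(\delta+\eps))\big)$.

If $\eps>\lambda/2$, then the first term of $\kappa$ is $O(t^2)$. If $\delta>\lambda/2$, then the second term is $O(t^2)$. So for each of the two terms, one of the three examples forces $k$ to be at least a constant multiple of it. Choose the example for the larger term.
\end{proof}

What separates Theorems~\ref{Upper} and~\ref{Lower} is the term $b(t)=O(t^2h(t))$. With the bounds of \cite{GSW} its degree is over two thousand, and it dominates when $\eps$ and $\delta$ are constants.

\begin{op}
\label{Open}
Does every $n$-vertex $K_t$-minor-free graph have a tree decomposition and a path decomposition of magnitude $O(n)$ that are $O(t^2)$-orthogonal?
\end{op}

A positive answer would remove $b(t)$ from Theorem~\ref{Upper} for all $\eps$ and $\delta$. Indeed, merging runs of $O(1/\eta)$ consecutive bags would give Theorem~\ref{PathOnly} without the term $t^2h(t)$, and that term enters nowhere else. It would also reprove Theorem~\ref{Sep} up to the constant, since a tree decomposition that is $k$-orthogonal to a path decomposition of magnitude $s$ forces the treewidth below $2\sqrt{ks}$ \cite{DJMNW}.

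\end{document}
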